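\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Bulk-edge correspondence for Dirac-Landau operators\\
via finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
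\maketitle

\begin{abstract}
Cornean, Moscolari and S\o rensen proved that, for a magnetic Dirac operator with infinite mass boundary conditions, the derivative of a bulk density with respect to the magnetic field equals a total edge current, whether or not there is a spectral gap. We give a short, self-contained proof of their theorem, bounded periodic perturbations included. The cut-off function in the edge current is read as a vector potential. The response of the system to this potential is computed twice: globally by the Feynman-Hellmann formula, and cell by cell by gauge invariance. Finite propagation speed reduces all trace class questions to a compact cylinder, so that no Green function estimates and no magnetic perturbation theory are needed.
\end{abstract}

\section{Introduction, setting and main result}

At positive temperature, bulk-edge correspondence is an identity between the magnetization of an infinite sample and the current along the boundary of a half-infinite one. It was proved for Schr\"odinger operators by Cornean, Moscolari and Teufel \cite{CMT}, and for Dirac operators in a constant magnetic field by Cornean, Moscolari and S\o rensen \cite[Theorem 1.3]{CMS}. The usual zero temperature statement is the special case in which the test function is locally constant near the bulk spectrum.

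This paper gives a simpler proof of the theorem of \cite{CMS}. Apart from elementary spectral theory and Sobolev spaces, it uses only Duhamel's formula and H\"older's inequality for Schatten norms. No result of \cite{CMS} or \cite{CMT} is assumed.

\medskip

The present section contains the statement, the idea of the proof and a discussion of the literature. Section \ref{sec:sa} constructs the operators. Section \ref{sec:loc} contains two lemmas, one on locality and one on traces over a compact cylinder. The theorem is deduced from them in Section \ref{sec:proof}.

\subsection{The setting}

Let $p=-\iu\nabla$, and let $\sigma=(\sigma_1,\sigma_2)$ with
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\iu\\ \iu&0\end{pmatrix}.
\]
Fix a bounded, measurable, $\Z^2$-periodic function $V$ on $\R^2$ with values in the Hermitian $2\times2$ matrices. For $b\in\R$ and $A(x)=(-x_2,0)$ consider the expression
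\begin{equation}\label{eq:expr}
\sigma\cdot(p-bA)+V=\sigma\cdot p+bx_2\sigma_1+V.
\end{equation}
The bulk operator $H_b$ is the closure of \eqref{eq:expr} on $C_0^\infty(\R^2,\C^2)$.

Let $E=\R\times[0,\infty)$. Let $\mathscr M$ consist of the restrictions $\psi$ to $E$ of $\C^2$-valued Schwartz functions such that all derivatives of $\psi$ decay exponentially and the infinite mass condition holds:
\begin{equation}\label{eq:bc}
\sigma_1\psi=\psi\quad\text{on the boundary}.
\end{equation}
The edge operator $H_b^E$ is the closure of \eqref{eq:expr} on $\mathscr M$. Both operators are self-adjoint, as we check in Section \ref{sec:sa}. If $X_1$ is multiplication by $x_1$, then $\iu[H_b^E,X_1]=\sigma_1$ on $\mathscr M$.

We write $\chi_K$ for the indicator function of a set $K$. We put $\Omega=[0,1]^2$, and we abbreviate by $\chi_L$ and $\chi_\infty$ the indicator functions of $[0,1]\times[0,L]$ and $[0,1]\times[0,\infty)$. The norm of the Schatten class $\mathfrak S_q$ is denoted by $\|\cdot\|_q$, and the supremum norm by $\|\cdot\|_\infty$.

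\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $f$ be a real Schwartz function on $\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $\chi_\Omega f(H_b)$ and $\chi_Lf(H_b^E)$, $L\geq1$, are trace class. The functions
\[
B_f(b):=\Tr\big(\chi_\Omega f(H_b)\big),\qquad
\rho_L(b):=\frac1L\Tr\big(\chi_Lf(H_b^E)\big)
\]
are continuously differentiable on $\R$. As $L\to\infty$, locally uniformly in $b$,
\[
\rho_L(b)=B_f(b)+\mathcal O(L^{-1}),\qquad
\rho_L'(b)=B_f'(b)+\mathcal O(L^{-1}).
\]
\item Let $g$ be a real Lipschitz function on $[0,1]$ with $g(0)=1$ and $g(1)=0$, and put $\tilde\chi_L(x):=\chi_L(x)g(x_2/L)$. Then
\[
B_f'(b)=-\lim_{L\to\infty}\Tr\big(\tilde\chi_L\,\sigma_1f'(H_b^E)\big).
\]
\item If $f'$ vanishes on the spectrum of $H_b$, then $\chi_\infty f'(H_b^E)$ is trace class and
\[
B_f'(b)=-\Tr\big(\chi_\infty\sigma_1f'(H_b^E)\big).
\]
\item If $V=0$ and $b>0$, the spectrum of $H_b$ consists of the numbers $e_k=\sgn(k)\sqrt{2|k|b}$, $k\in\Z$. If $f'$ vanishes at all of them, then
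\[
-\Tr\big(\chi_\infty\sigma_1f'(H_b^E)\big)=\frac1{2\pi}\sum_{k\in\Z}f(e_k).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1.3]{CMS}, together with its extension to periodic perturbations stated in \cite[Remark 1.2]{CMS}. The rates in (i) and the weaker hypotheses on $g$ and $f'$ come at no extra cost. The other results of \cite{CMS}, on the structure of the edge resolvent and on the Chern character of a spectral island, are neither used nor reproved here.
\end{remark}

\subsection{The cut-off as a vector potential}

Here is the idea in informal terms. Add the term $s\,g(x_2/L)\sigma_1$ to $H_b^E$, and ask how the trace of $f(H_b^E)$ per unit length of the edge changes, to first order in $s$. By the Feynman-Hellmann formula, the rate of change is the edge current in (ii).

On the other hand, the added term is a vector potential. Near height $m$ it changes the magnetic field by the almost constant amount $sL^{-1}g'(m/L)$. A unit cell at this height, far from the edge, therefore responds at the rate $L^{-1}g'(m/L)B_f'(b)$. The sum over $m$ is a Riemann sum for
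\[
B_f'(b)\int_0^1g'(y)\,\dd y=-B_f'(b).
\]

To turn this into a proof, one needs to know that a cell only feels its surroundings. This is exactly true when the Fourier transform of $f$ has compact support, because Dirac waves travel at speed at most one. Every Schwartz function is a rapidly convergent sum of such functions.

\subsection{Relation to earlier work}

The proof in \cite{CMS} follows the scheme of \cite{CMT}. It builds the edge resolvent from Macdonald functions and a Neumann series, and derives pointwise kernel bounds with a Combes-Thomas argument. It then combines the Helffer-Sj\"ostrand formula, geometric perturbation theory and gauge covariant magnetic perturbation theory. General cut-offs $g$ need a further argument, and (iv) is derived from known properties of the edge dispersion curves, with a second route through the bulk Landau levels indicated. We take that second route, and we need none of the tools just listed.

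Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{BCLRS2} established the Green function estimates which allow the proof of \cite{CMS} to be repeated for all the other local boundary conditions except the zigzag ones. In \cite{BCLRS1} they computed the edge conductance for $V=0$ from the dispersion curves. The recent general results of \cite{Bal,MS} concern quantized invariants in a bulk gap. We know of no proof of (i) and (ii) for Dirac operators other than the one in \cite{CMS,BCLRS2}.

The ingredients of our argument have the following origins. The equality of magnetization and boundary current goes back at least to Macris, Martin and Pul\'e \cite{MMP}. Closest in spirit to our proof is the work of Lampart, Moscolari, Teufel and Wessel \cite{LMTW}, who derive this equality for lattice fermions in finite boxes from locality of the Gibbs state, homogeneity of the bulk and a version of Bloch's theorem. Computing the magnetization from the response to a slowly varying field is a device from the physics literature; see Shi, Vignale, Xiao and Niu \cite{SVXN}. Localizing functions of an operator by finite propagation speed is classical \cite{Ch,CGT}, and Ludewig and Thiang \cite{LT} have used it for edge problems. The reflection in Section \ref{sec:free} is taken from \cite{CMS}, and the proof of Lemma \ref{lem:sa} is the standard cut-off argument, cf.\ \cite[Chapter 4]{Th}. Our contribution is to combine these ideas into the exact identities of Proposition \ref{prop:cell}, from which the theorem can be read off.

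\subsection{Open questions}
\begin{enumerate}[label=(\roman*)]
\item The reflection is special to the infinite mass condition. It would be useful to have an equally short substitute for the boundary conditions of \cite{BCLRS2}.
\item One may try to treat the random Schr\"odinger operators of \cite{CMT} in the same way, with the wave equation in place of the Dirac equation. We have not done so.
\end{enumerate}

\section{Dirac operators on the plane, the half-plane and the cylinder}\label{sec:sa}

Let $\Sigma$ be $\R^2$, or $E$, or one of the cylinders $Z_N:=(\R/2N\Z)\times[0,N]$ with $N$ a positive integer. Let $D=\sigma\cdot p$ act in $L^2(\Sigma,\C^2)$ on the domain
\[
\mathscr D:=\{\psi\in H^1(\Sigma,\C^2)\;:\;\sigma_1\psi=\psi\text{ on }\partial\Sigma\},
\]
and let $\mathscr D_c$ be the set of compactly supported elements of $\mathscr D$.

\subsection{The free operator}\label{sec:free}

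On the plane and on the torus $(\R/2N\Z)^2$, Fourier analysis shows that $\sigma\cdot p$ is self-adjoint on $H^1$. It commutes with the unitary involution
\[
(U\psi)(x_1,x_2):=\sigma_1\psi(x_1,-x_2).
\]
Restriction to $E$, respectively to $Z_N$, identifies $\ker(U-1)$ with $L^2(\Sigma,\C^2)$, unitarily up to a factor $\sqrt2$. It also identifies $H^1\cap\ker(U-1)$ with $\mathscr D$, because \eqref{eq:bc} says precisely that the reflected extension has no jump. Hence $D$ is self-adjoint on each $\Sigma$.

On the torus the eigenvalues are $\pm|k|$ with $k\in(\pi/N)\Z^2$. Therefore, on $Z_N$,
\begin{equation}\label{eq:S3}
\|(D-\iu)^{-1}\|_3^3\leq2\sum_{k\in(\pi/N)\Z^2}(1+|k|^2)^{-3/2}\leq CN^2 .
\end{equation}

\subsection{Locally bounded potentials}

\begin{lemma}\label{lem:sa}
Let $M$ be a locally bounded, measurable, Hermitian matrix function on $\Sigma$. Then $D+M$ is essentially self-adjoint on $\mathscr D_c$. If $H$ is its closure, then every compactly supported element of $\Dom(H)$ lies in $\mathscr D_c$. Every bounded Lipschitz function $\varphi$ preserves $\Dom(H)$, and
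\begin{equation}\label{eq:comm}
\iu[H,\varphi]=\sigma\cdot\nabla\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the symmetric operator $D+M$ on $\mathscr D_c$. Let $u\in\Dom(T^*)$, and let $\eta$ be real, Lipschitz and compactly supported. For $\psi\in\mathscr D$ we have $\eta\psi\in\mathscr D_c$, and the product rule gives
\[
\langle\eta u,D\psi\rangle=\big\langle\eta T^*u-\iu(\sigma\cdot\nabla\eta)u-\eta Mu,\;\psi\big\rangle .
\]
Since $D$ is self-adjoint, it follows that $\eta u\in\mathscr D_c$ and $T\eta u=\eta T^*u-\iu(\sigma\cdot\nabla\eta)u$. Letting $\eta\nearrow1$ with $\|\nabla\eta\|_\infty\to0$ shows that $T^*=\overline T$. Taking $\eta=1$ on the support of $u$ gives the second assertion. Finally, \eqref{eq:comm} holds on $\mathscr D_c$ and extends to the closure.
\end{proof}

From now on $D+M$ denotes this closure. For $M=bx_2\sigma_1+V$ it coincides with $H_b$ on the plane and with $H_b^E$ on the half-plane. Indeed, mollifying with a radial kernel (after reflection, in the case of $E$) shows that the smooth elements of $\mathscr D_c$ form a core. On $E$ these belong to $\mathscr M$, on which \eqref{eq:expr} is symmetric, so the closures agree. On $Z_N$ the same $M$ defines an operator which we call $H_b^Z$.

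On $\R^2$ and on $E$, \eqref{eq:comm} gives the gauge covariance
\begin{equation}\label{eq:gauge}
\e^{-\iu cx_1}H\e^{\iu cx_1}=H+c\sigma_1,\qquad c\in\R .
\end{equation}

\section{Locality and trace class properties}\label{sec:loc}

We normalize the Fourier transform so that $f(\lambda)=\int\hat f(t)\e^{\iu t\lambda}\,\dd t$. Given an integer $R\geq1$, we say that a real Schwartz function $f$ has \emph{type $R$} if $\hat f$ is supported in $[-R,R]$. In that case $f'$ has type $R$ as well.

Let $H=D+M$ act on $\Sigma$, and let $H'=D+M'$ act on $\Sigma'$. We say that they \emph{agree near} a compact set $F\subset\Sigma$ if the coordinates $(x_1,x_2)$ identify a neighbourhood of $F$ with an open subset of $\Sigma'$, boundary points corresponding to boundary points, and $M=M'$ there. Functions supported in $F$ are then regarded as functions on both surfaces.

\begin{lemma}\label{lem:loc}
Let $f$ have type $R$, let $K\subset\Sigma$ be a compact rectangle, and let $K_R:=\{x\in\Sigma:\dist(x,K)\leq R\}$. If $H$ and $H'$ agree near $K_R$, then
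\[
\chi_Kf(H)=\chi_Kf(H)\chi_{K_R}=\chi_Kf(H')\chi_{K_R}=\chi_Kf(H').
\]
In particular, if $u$ is a bounded matrix function supported in $K$, then $uf(H)$ and $uf(H')$ have the same trace norm and, when it is finite, the same trace.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and supported in the interior of $K$. Put $\psi_t=\e^{\iu tH}\psi$ and $\varphi=\min\{\dist(\cdot,K),R+1\}$. For $\nu>0$, \eqref{eq:comm} and $|\nabla\varphi|\leq1$ give
\[
\Big|\frac{\dd}{\dd t}\langle\psi_t,\e^{\nu\varphi}\psi_t\rangle\Big|
=\nu\big|\langle\psi_t,\e^{\nu\varphi}(\sigma\cdot\nabla\varphi)\psi_t\rangle\big|
\leq\nu\langle\psi_t,\e^{\nu\varphi}\psi_t\rangle .
\]
Hence $\int\e^{\nu(\varphi-|t|)}|\psi_t|^2\,\dd x\leq\|\psi\|^2$. Letting $\nu\to\infty$, we see that $\psi_t$ is supported in $K_R$ for $|t|\leq R$.

For these $t$, Lemma \ref{lem:sa} shows that $\psi_t\in\mathscr D_c$. Therefore $\psi_t\in\Dom(H')$ and $H'\psi_t=H\psi_t$. So $\e^{-\iu tH'}\psi_t$ has zero derivative, that is, $\psi_t=\e^{\iu tH'}\psi$. Integrating against $\hat f$ and using the density of such $\psi$ in $L^2(K,\C^2)$, we find that $f(H)\chi_K=f(H')\chi_K$ and that this operator maps into $L^2(K_R,\C^2)$. It remains to take adjoints.
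\end{proof}

All our estimates involve a single continuous seminorm on the Schwartz space,
\[
\|f\|_\star:=\int_\R(1+|t|)\,|\hat h(t)|\,\dd t,\qquad\text{where}\quad h(\lambda):=(\lambda-\iu)^3f(\lambda).
\]

\begin{lemma}\label{lem:cyl}
Let $M$ and $W$ be bounded Hermitian matrix functions on $Z_N$, let $H=D+M$, and let $f$ be a Schwartz function. Then $s\mapsto f(H+sW)$ is a $C^1$ map from $\R$ to $\mathfrak S_1$. Its derivative $\delta f[W]$ at $s=0$ is linear in $W$, and
\begin{equation}\label{eq:cylbound}
\|f(H)\|_1\leq\kappa,\qquad\|\delta f[W]\|_1\leq\kappa\|W\|_\infty,\qquad
\kappa:=CN^2(1+\|M\|_\infty)^3\|f\|_\star,
\end{equation}
with an absolute constant $C$. Moreover, the Feynman-Hellmann formula holds:
\begin{equation}\label{eq:FH}
\Tr\delta f[W]=\Tr\big(Wf'(H)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula, for any Schwartz function $h$ the map $s\mapsto h(H+sW)$ is $C^1$ in operator norm, with derivative
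\begin{equation}\label{eq:duhamel}
\delta h[W]=\iu\int_\R\hat h(t)\int_0^t\e^{\iu\tau H}W\e^{\iu(t-\tau)H}\,\dd\tau\,\dd t
\end{equation}
at $s=0$. For $h(\lambda)=(\lambda-\iu)^3f(\lambda)$ we have $\|h(H)\|\leq\|f\|_\star$ and $\|\delta h[W]\|\leq\|f\|_\star\|W\|_\infty$.

The resolvent $G_s=(H+sW-\iu)^{-1}$ has norm at most one and satisfies
\[
G_s=(D-\iu)^{-1}\big(1-(M+sW)G_s\big),\qquad G_s-G_r=(r-s)G_sWG_r .
\]
By \eqref{eq:S3} and the first identity, $\|G_s\|_3^3\leq CN^2(1+\|M+sW\|_\infty)^3$. By the second, $s\mapsto G_s$ is $C^1$ in $\mathfrak S_3$, with derivative $-G_sWG_s$. Since $f(H+sW)=G_s^3\,h(H+sW)$, H\"older's inequality and the product rule give the differentiability in $\mathfrak S_1$ and the bounds \eqref{eq:cylbound}.

Finally, $H$ has compact resolvent, hence an orthonormal basis of eigenvectors. If $H\psi=\lambda\psi$, then \eqref{eq:duhamel}, applied to $f$, gives $\langle\psi,\delta f[W]\psi\rangle=f'(\lambda)\langle\psi,W\psi\rangle$. Summing over the basis proves \eqref{eq:FH}.
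\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $b_0>0$ and let $|b|\leq b_0$. In this section, constants $C$ depend only on $b_0$ and $\|V\|_\infty$. Operators in $L^2(E,\C^2)$ are extended by zero to $L^2(\R^2,\C^2)$.

\subsection{The response of a cell to a vector potential}

Let $f$ have type $R$. For integers $m\geq0$ put
\[
\Omega_m:=[0,1]\times[m,m+1],\qquad I_m:=[m-R-2,\,m+R+2].
\]
Let $w$ be a real Lipschitz function on $\R$, acting as multiplication by $w(x_2)$. Adding $w\sigma_1$ to one of our operators means adding it to the potential $M$ of Lemma \ref{lem:sa}. In particular, with $\id(y):=y$, adding $s\,\id\,\sigma_1$ replaces $b$ by $b+s$. We study the edge and bulk responses
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda_m(w)&:=\frac{\dd}{\dd s}\Big|_{s=0}\Tr\big(\chi_{\Omega_m}f(H_b^E+sw\sigma_1)\big),\\
\Lambda(w)&:=\frac{\dd}{\dd s}\Big|_{s=0}\Tr\big(\chi_{\Omega}f(H_b+sw\sigma_1)\big).
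\end{aligned}
\end{equation}
We write $\osc_Iw:=\sup_Iw-\inf_Iw$.

\begin{proposition}\label{prop:cell}
Let $f$ have type $R$, and put $c_f:=CR^5\|f\|_\star$ with $C$ large enough.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The operator $\chi_{\Omega_m}f(H_b+w\sigma_1)$ is unitarily equivalent to $\chi_\Omega f(H_b+w(\cdot+m)\sigma_1)$. For $m>R$ it equals $\chi_{\Omega_m}f(H_b^E+w\sigma_1)$.
\item The operators in \eqref{eq:Lambda} are trace class, and their traces are $C^1$ functions of $s$. At $s=0$ their trace norms are at most $c_f$. The functionals $\Lambda_m$ and $\Lambda$ are linear, and
\begin{equation}\label{eq:osc}
|\Lambda_m(w)|\leq c_f\osc_{I_m}w,\qquad|\Lambda(w)|\leq c_f\osc_{I_0}w .
\end{equation}
All this remains true if a cell is replaced by a measurable subset of it.
\item If $w$ vanishes on $[L,\infty)$, then
\begin{equation}\label{eq:sumrule}
\sum_{m\geq0}\Lambda_m(w)=\Tr\big(\chi_L\,w\,\sigma_1f'(H_b^E)\big).
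\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Translation by $m$ in the $x_2$ direction takes $\Omega_m$ to $\Omega$, leaves $V$ unchanged, and turns $bx_2+w(x_2)$ into $bx_2+w(x_2+m)+bm$. The constant $bm$ is removed by the gauge transformation \eqref{eq:gauge}, which commutes with indicator functions. If $m>R$, the bulk and edge operators agree near $(\Omega_m)_R$, and Lemma \ref{lem:loc} applies.

(b) By (a), the bulk cell and all edge cells with $m>R$ are equivalent to the edge cell $\Omega_{R+1}$, up to a translation of $w$. So it suffices to treat the edge cells with $m\leq R+1$.

Take $N=2R+3$. For every $s$, the operators $H_b^E+sw\sigma_1$ and $H_b^Z+sw\sigma_1$ agree near $(\Omega_m)_R$, and $\|bx_2\sigma_1+V\|_\infty\leq CR$ on $Z_N$. Lemmas \ref{lem:loc} and \ref{lem:cyl} now give all the assertions, except that in place of \eqref{eq:osc} they give
\[
|\Lambda_m(w)|\leq c_f\sup_{[0,N]}|w|.
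\]
But $\Lambda_m$ vanishes on constants by \eqref{eq:gauge}, and it depends only on $w|_{I_m}$ by Lemma \ref{lem:loc}. We may therefore replace $w$ by the continuous function which equals $w-w(m)$ on $I_m$ and is constant on each side of $I_m$. This function is bounded by $\osc_{I_m}w$, which proves \eqref{eq:osc}. The same proof applies to subsets of the cells.

(c) Take an integer $N>L+2R+3$. For $0\leq m<N$, define $\Lambda_m^Z(w)$ as in \eqref{eq:Lambda}, with $H_b^Z$ in place of $H_b^E$. Apply \eqref{eq:FH} with $H=H_b^Z$ and $W=w\sigma_1$. Both operators commute with unit translations in $x_1$, so on each side of \eqref{eq:FH} the $2N$ columns of $Z_N$ contribute equally. Dividing by $2N$ gives
\[
\sum_{m=0}^{N-1}\Lambda_m^Z(w)=\Tr\big(\chi_L\,w\,\sigma_1f'(H_b^Z)\big).
\]
By Lemma \ref{lem:loc}, we may replace $H_b^Z$ by $H_b^E$ on the right, and $\Lambda_m^Z(w)$ by $\Lambda_m(w)$ for $m\leq L+R+2$. For larger $m$ the function $w$ vanishes on $I_m$, so both responses are zero, by the same lemma.
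\end{proof}

To pass to a general real Schwartz function $f$, we use a dyadic decomposition. Choose a real, even $\zeta\in C_0^\infty(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$, and put
\[
\hat f_0:=\zeta\hat f,\qquad
\hat f_j(t):=\big(\zeta(2^{-j}t)-\zeta(2^{1-j}t)\big)\hat f(t),\quad j\geq1 .
\]
Then $f_j$ has type $2^j$, and for $j\geq1$ the function $\hat f_j$ vanishes on $|t|\leq2^{j-2}$. Each derivative of the cut-off factors is bounded uniformly in $j$. Hence every Schwartz seminorm of $f_j$ decays faster than any power of $2^{-j}$. In particular, $f=\sum_jf_j$ in the Schwartz space, and
\begin{equation}\label{eq:dyadic}
\sum_{j\geq0}2^{7j}\big(\|f_j\|_\star+\|f_j'\|_\star\big)<\infty .
\end{equation}
Thus any bound of size $CR^2c_f$ for functions of type $R$ can be summed over the pieces of $f$, or of $f'$.

\subsection{Proof of Theorem \ref{thm:main}(i)}

Let first $f$ have type $R$, and put $n_m(b):=\Tr(\chi_{\Omega_m}f(H_b^E))$. By Proposition \ref{prop:cell}(b), the functions $n_m$ and $B_f$ are $C^1$, with
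\begin{equation}\label{eq:Bprime}
n_m'(b)=\Lambda_m(\id),\qquad B_f'(b)=\Lambda(\id).
\end{equation}
These functions and their derivatives are bounded by $CRc_f$. The same holds for the contribution of the incomplete top cell of $[0,1]\times[0,L]$. By Proposition \ref{prop:cell}(a), $n_m=B_f$ for $m>R$. So at most $R+2$ cells contribute to $L\rho_L-LB_f$, and
\begin{equation}\label{eq:rate}
|\rho_L(b)-B_f(b)|+|\rho_L'(b)-B_f'(b)|\leq CR^2c_f\,L^{-1}.
\end{equation}

For general $f$, Proposition \ref{prop:cell}(b) and \eqref{eq:dyadic} show that the series $\sum_j\chi_\Omega f_j(H_b)$ and $\sum_j\chi_Lf_j(H_b^E)$ converge in trace norm. They also show that the series of the traces, and of their $b$-derivatives, converge uniformly for $|b|\leq b_0$. Hence $B_f$ and $\rho_L$ are $C^1$, and summing \eqref{eq:rate} over $j$ gives (i). \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Extend $g$ by $1$ on $(-\infty,0]$ and by $0$ on $[1,\infty)$, and let $\ell$ be its Lipschitz constant. Put $w_L:=g(\cdot/L)$, so that $\tilde\chi_L=\chi_Lw_L$. Let first $f$ have type $R$. By \eqref{eq:sumrule},
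\begin{equation}\label{eq:J}
J_L(f):=\Tr\big(\tilde\chi_L\sigma_1f'(H_b^E)\big)
=\sum_{m\geq0}\Lambda_m(w_L)
=\int_0^\infty L\,\Lambda_{\lfloor Ly\rfloor}(w_L)\,\dd y .
\end{equation}
By \eqref{eq:osc}, for all $L\geq1$ the integrand is bounded by $(2R+4)\ell c_f$ and vanishes for $y\geq R+4$. In particular,
\begin{equation}\label{eq:Jbound}
\sup_{L\geq1}|J_L(f)|\leq C\ell R^2c_f .
\end{equation}

Let $y>0$ be a point at which $g$ is differentiable, and put $m=\lfloor Ly\rfloor$. For large $L$ we have $m>R$. Proposition \ref{prop:cell}(a) and the fact that $\Lambda$ vanishes on constants then give
\[
L\,\Lambda_m(w_L)=\Lambda(v_L),\qquad
v_L(r):=L\Big(g\Big(\frac{m+r}L\Big)-g\Big(\frac mL\Big)\Big).
\]
Since $m/L=y+\mathcal O(L^{-1})$, we have $v_L\to g'(y)\,\id$ uniformly on $I_0$. By \eqref{eq:osc} and \eqref{eq:Bprime}, the integrand in \eqref{eq:J} tends to $g'(y)B_f'(b)$. Dominated convergence yields
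\[
\lim_{L\to\infty}J_L(f)=B_f'(b)\int_0^1g'(y)\,\dd y=-B_f'(b).
\]

For general $f$ we have $J_L(f)=\sum_jJ_L(f_j)$, because $\sum_j\chi_Lf_j'(H_b^E)$ converges in trace norm. By \eqref{eq:Jbound} and \eqref{eq:dyadic}, the limit $L\to\infty$ may be taken term by term. It equals $-\sum_jB_{f_j}'(b)=-B_f'(b)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

If $F$ has type $R$, then Proposition \ref{prop:cell}(a) and (b) give
\[
\sum_{m\geq0}\big\|\chi_{\Omega_m}\big(F(H_b^E)-F(H_b)\big)\big\|_1\leq2(R+1)c_F,
\]
since the terms with $m>R$ vanish. We apply this to $F=f_j'$ and sum over $j$ using \eqref{eq:dyadic}. This shows that $\chi_\infty\big(f'(H_b^E)-f'(H_b)\big)$ is trace class for every real Schwartz function $f$.

Under the hypothesis of (iii) we have $f'(H_b)=0$, so $\chi_\infty f'(H_b^E)$ is trace class. The multiplication operators $\tilde\chi_L$ are uniformly bounded and converge strongly to $\chi_\infty$. Hence $J_L(f)\to\Tr(\chi_\infty\sigma_1f'(H_b^E))$, and (iii) follows from (ii). \qed

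\subsection{Proof of Theorem \ref{thm:main}(iv)}

We recall the standard computation of the Landau levels, cf.\ \cite[Chapter 7]{Th}. Let $V=0$ and $b>0$. After a Fourier transform in $x_1$, the fibre of $H_b$ at momentum $\xi$ is the translate by $-\xi/b$ of
\[
bx_2\sigma_1+p_2\sigma_2=\sqrt{2b}\begin{pmatrix}0&a^*\\a&0\end{pmatrix},\qquad
a:=\frac{bx_2+\partial_{x_2}}{\sqrt{2b}},\qquad[a,a^*]=1 .
\]
Let $\phi_n$ be the normalized Hermite functions, with $a\phi_0=0$ and $a\phi_n=\sqrt n\,\phi_{n-1}$. The vectors $u_0=(\phi_0,0)$ and $u_{\pm n}=2^{-1/2}(\phi_n,\pm\phi_{n-1})$, $n\geq1$, form an orthonormal basis of eigenvectors, and $u_k$ has eigenvalue $e_k$. This identifies the spectrum of $H_b$.

The map $c\mapsto(2\pi)^{-1/2}\int\e^{\iu\xi x_1}u_k(x_2+\xi/b)\,c(\xi)\,\dd\xi$ is an isometry from $L^2(\R)$ onto the range of the spectral projection $P_k$ of $H_b$ at $e_k$. Therefore
\[
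\Tr(\chi_\Omega P_k\chi_\Omega)=\|\chi_\Omega P_k\|_2^2
=\frac1{2\pi}\int_\Omega\int_\R|u_k(x_2+\xi/b)|^2\,\dd\xi\,\dd x=\frac b{2\pi},
\]
and so $B_f(b)=\frac b{2\pi}\sum_kf(e_k)$ for all $b>0$. Since $f$ is a Schwartz function and $\partial_be_k=e_k/(2b)$, we may differentiate term by term:
\[
B_f'(b)=\frac1{2\pi}\sum_{k\in\Z}\Big(f(e_k)+\frac12\,e_kf'(e_k)\Big).
\]
If $f'(e_k)=0$ for all $k$, this formula and (iii) give (iv). \qed

\end{document}
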